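\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Continuity of the stress in Prandtl--Reuss plasticity]{Continuity of the stress\\ in anti-plane Prandtl--Reuss plasticity}
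\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74C05, 74G40, 35B65, 49J40, 35D40}

\begin{document}

\begin{abstract}
Perfect plasticity describes solids whose stress cannot leave a given convex set. We study the quasistatic Prandtl--Reuss model in anti-plane shear and prove that the stress stays continuous along arbitrary loading histories. For a homogeneous, initially unstressed von Mises body loaded through its boundary, the curl of the stress never exceeds the yield stress divided by the distance from the boundary. An estimate of this kind holds exactly for strongly convex yield sets, and we find the best constant. For anisotropic, heterogeneous bodies with smooth data, the stress is of class $W^{1,q}$ for all $q<\infty$, in the interior and up to the traction boundary, uniformly in time. Strong convergence to a periodic state under cyclic imposed strains follows. The proofs combine a time discretization with an obstacle problem and a comparison argument along slip lines.
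\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

A ductile component which has been loaded beyond its elastic range keeps a record of it. Plastic slip leaves residual stresses behind, later loads act on top of them, and each new episode of yielding modifies them again. One may wonder whether a long sequence of loadings and unloadings can make these stresses vary on smaller and smaller scales, until they become discontinuous. The question bears on the meaning of the model. Indeed, in the absence of hardening the plastic strain may concentrate on null sets, and the flow rule refers to the values of the stress on those very sets.

We address this question for an elastic, perfectly plastic cylinder in {\it anti-plane shear}, with cross section $\Om\subset\R^2$. The unknowns are the axial {\it displacement} $u(t,x)\in\R$, the {\it shear stress} $\sigma(t,x)\in\R^2$, and the {\it plastic strain} $p(t,x)\in\R^2$. They are related by
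\begin{equation}\label{e.decomp}
\nabla u+E=A(x)\sigma+p\,,
\end{equation}
where $A$ is the {\it compliance matrix} and $E$ is an {\it imposed strain}. A boundary displacement $w$ corresponds to $E=\nabla w$, and the torsion of the cylinder to a time-dependent multiple of $(-x_2,x_1)$. The stress is confined to a compact convex {\it yield set} $K(x)$, and $p$ follows the {\it flow rule}
\begin{equation}\label{e.flow}
\sigma\in K(x)\,,\qquad \dot p\cdot(\tau-\sigma)\le0\quad\text{for every $\tau\in K(x)$}\,.
\end{equation}
Both the von Mises and the Tresca criterion reduce here to a disc, whose radius $k$ is the {\it yield stress} in shear. Under a body force $f$ and a traction $g$, the {\it equilibrium conditions} are
\begin{equation}\label{e.equil}
-\dv\sigma=f\ \text{ in $\Om$}\,,\qquad \sigma\cdot n=g\ \text{ on $\Gamma_N$}\,,\qquad u=0\ \text{ on $\Gamma_D$}\,,
\end{equation}
with $n$ the outer normal. Relations \eqref{e.decomp}--\eqref{e.equil} form the {\it Prandtl--Reuss system}. They determine the stress uniquely from its initial value, see Section~\ref{s.evolution}.

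Our aim is to prove that $\sigma$ is continuous. As $\dv\sigma$ is prescribed, the quantity to be controlled is
\begin{equation}\label{e.omega}
\omega:=\curl(A\sigma-E)=-\curl p\,,
\end{equation}
which is, up to the sign, Nye's {\it dislocation density} \cite{Nye}. In its simplest form, our main result states that a homogeneous, isotropic, initially unstressed von Mises body, loaded only through its boundary, satisfies
\begin{equation}\label{e.main}
|\curl\sigma(t,x)|\le\frac{k}{\dist(x,\partial\Om)}\qquad\text{for every $t$ and a.e.\ $x\in\Om$}\,.
\end{equation}
The right-hand side does not depend on the loads, on the elapsed time, or on the elastic modulus. As a consequence, all stresses which can ever be produced in the body share one interior log-Lipschitz modulus of continuity (Corollary~\ref{c.loglip}).

We reach \eqref{e.main} through a discretization of time. In terms of a stream function, each step is a minimum problem under a gradient constraint, whose source term is the dislocation density left by the previous step. Since the number of steps diverges, no fixed factor may be lost in a single one. We hence look for pointwise bounds on $\omega$ which are {\it exactly} preserved. Theorem~\ref{t.invariance} shows that a bound is preserved whenever its supersolutions are stable under the inf-convolution with the length metric generated by $K$. This stability is then checked by varying the optimal curves of the inf-convolution, which play the role of slip lines.

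For a general yield set, this gives \eqref{e.main} with $k$ replaced by the largest radius of curvature of $K$ (Theorem~\ref{t.universal}). No smaller constant works, and no constant at all if that radius is infinite (Proposition~\ref{p.sharp}). For variable $A$ and $K$, and in presence of body forces, we obtain $\sigma\in L^\infty(0,T;W^{1,q})$ for all $q<\infty$ near every point of $\Om\cup\Gamma_N$ at which the data are smooth (Theorem~\ref{t.general}). The bounds do not depend on $T$, and they lead to the strong stabilization of the stress under cyclic imposed strains (Theorem~\ref{t.cyclic}). The method relies on the order structure of scalar stream functions. It does not cover plane strain or the full three-dimensional system.

Let us relate these results to earlier work. Existence for the Prandtl--Reuss system goes back to \cite{Johnson,Moreau,Suquet}, and the energetic formulation to \cite{DDM}. The stress is known to be in $H^1_{\rm loc}$, by the work of Seregin in the static case, see \cite{FS}, and of Bensoussan and Frehse \cite{BF} and Demyanov \cite{Demyanov} along evolutions. More general yield sets are treated in \cite{BGM}, and BMO and Morrey-type estimates up to the boundary in \cite{BuF}. In two dimensions $H^1$ just fails to give continuity, so that the flow rule has been interpreted by means of averaged or quasicontinuous representatives \cite{DDM,FGM}.

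The closest results are due to Babadjian and Francfort \cite{BaF1,BaF2}. They concern the anti-plane von Mises {\it Hencky} model, that is, one time step from the unstressed state. By analyzing the characteristics, and under geometric assumptions on the plastic zone, they prove that the stress is continuous outside at most two points. Already in this static case, \eqref{e.main} removes the assumptions and the exceptional points. For {\it torsion}, $W^{2,q}$ regularity of the stream function is a classical theorem of Brezis and Stampacchia \cite{BS}; see \cite{Gerhardt,Jensen} for other static problems with gradient constraints and \cite{CF,Ting} for unloading. Outside of torsion, we are not aware of a continuity result for a two-dimensional Prandtl--Reuss evolution.

Several tools of the proof are classical. The idea of testing with a regularization which preserves the constraint comes from \cite{BS}. Our regularization is an auxiliary obstacle problem, in the spirit of the proof of the Lewy--Stampacchia inequality in \cite{MT}. The propagation of Laplacian bounds along geodesics goes back to Calabi \cite{Calabi}, and appears for Hopf--Lax formulas in \cite{MS}. Variable coefficients are coupled through their square roots as in \cite{IL}. What we add is the combination of these tools into local bounds which survive any number of time steps, whatever happens outside the region under consideration.

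The material is organized as follows:
\begin{itemize}\setlength\itemsep{0.5em}
\item[] {\bf Section~\ref{s.setting}} collects notation and standing assumptions.
\item[] {\bf Section~\ref{s.evolution}} introduces the stress evolution and its time discretization.
\item[] {\bf Section~\ref{s.invariance}} establishes the invariance principle for a single time step.
\item[] {\bf Section~\ref{s.universal}} proves the estimate for homogeneous bodies and its optimality.
\item[] {\bf Section~\ref{s.general}} deals with general data, the traction boundary, and cyclic loading.
\item[] {\bf The Appendix} records some elementary properties of the inf-convolution.
\end{itemize}

\section{Setting of the problem}\label{s.setting}

For $\xi\in\R^2$ we write $\xi^\perp:=(-\xi_2,\xi_1)$. We set $\nabla^\perp\psi:=(\nabla\psi)^\perp$ and $\curl\tau:=\partial_1\tau_2-\partial_2\tau_1$, so that $\curl\nabla^\perp\psi=\Delta\psi$ and
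\begin{equation}\label{e.parts}
\int\tau\cdot\nabla^\perp\zeta\di x=-\langle\curl\tau,\zeta\rangle\qquad\text{for $\zeta\in C_c^\infty$}\,.
\end{equation}
The open disc of center $x$ and radius $r$ is $B_r(x)$, with $B_r:=B_r(0)$ and $B_r^+:=B_r\cap\{x_2>0\}$. A pointwise bound on the modulus of a distribution includes the claim that it is a function.

The domain $\Om\subset\R^2$ is bounded and Lipschitz. The set $\Gamma_D\subset\partial\Om$ is closed and possibly empty, and $\Gamma_N:=\partial\Om\setminus\Gamma_D$. The matrix $A(x)$ is symmetric, and $K(x)\subset\R^2$ is compact and convex, with {\it support function} $h(x,\xi):=\max_{\tau\in K(x)}\tau\cdot\xi$. Both $A$ and $h$ are measurable in $x$, and there are $0<\alpha\le\beta$ such that
\begin{equation}\label{e.bounds}
\alpha|\xi|^2\le A(x)\xi\cdot\xi\le\beta|\xi|^2\,,\qquad\alpha|\xi|\le h(x,\xi)\le\beta|\xi|\,.
\end{equation}
We use the equivalent norm $\|\tau\|_A^2:=\int_\Om A\tau\cdot\tau\di x$ on $L^2(\Om;\R^2)$.

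The loads satisfy
\begin{equation}\label{e.loads}
E\in W^{1,1}(0,T;L^2(\Om;\R^2))\,,\qquad f(t)\in L^2(\Om)\,,\qquad g(t)\in L^2(\Gamma_N)\,.
\end{equation}
A field $\tau\in L^2(\Om;\R^2)$ is {\it equilibrated at time $t$} if
\begin{equation}\label{e.weakeq}
\int_\Om\tau\cdot\nabla\eta\di x=\int_\Om f(t)\eta\di x+\int_{\Gamma_N}g(t)\eta\di\HH^1
\end{equation}
for all $\eta\in H^1(\Om)$ vanishing $\HH^1$-a.e.\ on $\Gamma_D$. The set $\K(t)$ of {\it admissible stresses} consists of the equilibrated fields with $\tau(x)\in K(x)$ a.e.\ in $\Om$.

We ask for the usual {\it safe-load condition}: there are $\delta>0$ and an absolutely continuous map $\varrho\colon[0,T]\to L^\infty(\Om;\R^2)$ such that, for every $t$,
\begin{equation}\label{e.safe}
\text{$\varrho(t)$ is equilibrated at time $t$}\,,\qquad\varrho(t,x)+\ol B_\delta\subset K(x)\quad\text{a.e.\ in $\Om$}\,.
\end{equation}
Finally, an initial stress $\sigma_0\in\K(0)$ is given. These hypotheses are in force in all that follows.

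\section{The stress evolution and its approximation}\label{s.evolution}

Eliminating $u$ and $p$ from \eqref{e.decomp}--\eqref{e.equil} leads to the classical stress formulation \cite{Johnson}. For its relation to the formulations involving measure-valued strains we refer to \cite{DDM,Suquet}.

\begin{definition}[Stress evolution]\label{d.evolution}
A function $\sigma\in W^{1,1}(0,T;L^2(\Om;\R^2))$ is a \emph{stress evolution} starting from $\sigma_0$ if $\sigma(0)=\sigma_0$, $\sigma(t)\in\K(t)$ for every $t$, and for a.e.\ $t$
\begin{equation}\label{e.vi}
\int_\Om\big(A\dot\sigma(t)-\dot E(t)\big)\cdot(\tau-\sigma(t))\di x\ge0\qquad\text{for every $\tau\in\K(t)$}\,.
\end{equation}
\end{definition}

\begin{definition}[Time-discrete stress evolution]\label{d.discrete}
Given $N\in\mathbb N$, let $t_i:=iT/N$ and $E_i:=E(t_i)$. The \emph{time-discrete stress evolution} $(\sigma_i)_{i=0}^N$ is defined recursively from $\sigma_0$ by requiring that $\sigma_i\in\K(t_i)$ and
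\begin{equation}\label{e.dvi}
\int_\Om\big((A\sigma_i-E_i)-(A\sigma_{i-1}-E_{i-1})\big)\cdot(\tau-\sigma_i)\di x\ge0\qquad\text{for every $\tau\in\K(t_i)$}\,.
\end{equation}
Its dislocation densities are $\omega_i:=\curl(A\sigma_i-E_i)$.
\end{definition}

The Hencky model is the case $N=1$, $\sigma_0=E_0=0$. The following statement is well known.

\begin{proposition}[Existence and convergence of time-discrete evolutions]\label{p.moreau}
There is a unique stress evolution $\sigma$ starting from $\sigma_0$. As $N\to\infty$, the piecewise constant interpolants of $(\sigma_i)_{i=0}^N$ converge to $\sigma$ in $L^2(\Om;\R^2)$, uniformly on $[0,T]$.
\end{proposition}

\begin{proof}
We use Moreau's theorem \cite{Moreau}. If the nonempty closed convex subsets $C(t)$ of a Hilbert space are absolutely continuous in $t$ for the Hausdorff distance, then for each $z(0)\in C(0)$ there is a unique absolutely continuous $z$ with $z(t)\in C(t)$ and $-\dot z(t)$ in the normal cone of $C(t)$ at $z(t)$ for a.e.\ $t$. Moreover, $z$ is the uniform limit of the scheme $z_i=\mathrm{proj}_{C(t_i)}z_{i-1}$.

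We apply it to $z=\sigma-A^{-1}E$ and $C(t)=\K(t)-A^{-1}E(t)$, with the norm $\|\cdot\|_A$. Let $\varepsilon:=\|\varrho(t)-\varrho(s)\|_\infty$. If $\varepsilon=0$, then $\K(t)=\K(s)$. Otherwise, for $\tau\in\K(s)$ and $\theta:=\delta/(\delta+\varepsilon)$, the field
\[
\varrho(t)+\theta(\tau-\varrho(s))=\theta\tau+(1-\theta)\Big(\varrho(t)+\frac\delta\varepsilon\big(\varrho(t)-\varrho(s)\big)\Big)
\]
belongs to $\K(t)$ by \eqref{e.safe}, and differs from $\tau$ by at most $2\beta\varepsilon/\delta$ pointwise. Hence $C$ is absolutely continuous.
\end{proof}

\section{An invariance principle for the incremental problem}\label{s.invariance}

In this section we show how a bound on $\omega_{i-1}$ is inherited by $\omega_i$. We work with a scalar problem under a gradient constraint, and come back to \eqref{e.dvi} in Corollary~\ref{c.step}.

Let $B$ be an open disc, $d_B:=\dist(\cdot,\partial B)$, and let $U\subset B$ be open and convex. Let $a\in C^2(\ol U;\R^{2\times2})$ be symmetric, and let $H\in C(\ol U\times\R^2)$ be convex and positively $1$-homogeneous in the second variable. We assume that, for some $\kappa\in(0,1]$,
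\begin{equation}\label{e.kappa}
a(x)\xi\cdot\xi\ge\kappa|\xi|^2\,,\qquad\kappa|\xi|\le H(x,\xi)\le\kappa^{-1}|\xi|\,.
\end{equation}
We set $L:=\dv(a\nabla\,\cdot\,)=a:D^2+b\cdot\nabla$, where $b:=\dv a$, and
\[
\CC:=\big\{\phi\in\mathrm{Lip}(\ol U):\ \nabla\phi(x)\cdot\xi\le H(x,\xi)\ \text{ for a.e.\ $x\in U$ and all $\xi\in\R^2$}\big\}\,.
\]
Let $\phi\in C(U)$ and let $G$ be locally Lipschitz in $U$. By \cite{Ishii}, the inequality $L\phi\le G$ holds in the sense of distributions if and only if it holds in the viscosity sense. The latter means that $L\varphi(x)\le G(x)$ whenever a $C^2$ function $\varphi$ touches $\phi$ from below at $x\in U$.

The constraint generates the length metric
\[
S(y,x):=\inf\Big\{\int_0^1H(\gamma,\dot\gamma)\di s:\ \gamma\in\mathrm{Lip}([0,1];\ol U),\ \gamma(0)=y,\ \gamma(1)=x\Big\}\,.
\]
A {\it majorant} of $\psi\in\CC$ is a function $v\colon\ol U\to\R$, continuous in $U$, with $v\ge\psi$ in $U$ and $v=\psi$ on $\partial U$. It is lower semicontinuous on $\ol U$. Its {\it inf-convolution} is
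\begin{equation}\label{e.Q}
Qv(x):=\min_{y\in\ol U}\big(v(y)+S(y,x)\big)\,.
\end{equation}

\begin{definition}[Barrier]\label{d.barrier}
Let $\psi\in\CC$. A locally Lipschitz function $G$ on $U$ with $d_BG\in L^\infty(U)$ is a \emph{barrier} for $(a,H,\psi)$ if every majorant $v$ of $\psi$ with $Lv\le G$ also satisfies $L(Qv)\le G$.
\end{definition}

As $d_B\ge\dist(\cdot,\partial U)$, Hardy's inequality shows that every function bounded by a multiple of $1/d_B$ belongs to $H^{-1}(U)$.

\begin{theorem}[Invariance principle]\label{t.invariance}
Let $d_Bm\in L^\infty(U)$, and let $\psi\in\CC$ satisfy
\begin{equation}\label{e.scalar}
\int_U\Big(a\nabla\psi\cdot\nabla(\phi-\psi)+m(\phi-\psi)\Big)\di x\ge0\qquad\text{for all $\phi\in\CC$ with $\phi=\psi$ on $\partial U$}\,.
\end{equation}
If $G$ is a barrier for $(a,H,\psi)$ and $m\le G$, then $L\psi\le G$.
\end{theorem}

To apply this to \eqref{e.dvi}, suppose that $U\subset\Om$ and that
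\begin{equation}\label{e.stream}
\sigma_i=F+\nabla^\perp\psi\qquad\text{in $U$}\,,
\end{equation}
with $F$ continuous on $\ol U$ and $\psi$ Lipschitz. We define
\begin{equation}\label{e.dictionary}
a\xi\cdot\xi':=A\xi^\perp\cdot\xi'^\perp\,,\qquad H(x,\xi):=h(x,\xi^\perp)-F(x)\cdot\xi^\perp\,,\qquad c:=\curl(AF-E_i)\,,
\end{equation}
and $\check H(x,\xi):=H(x,-\xi)$. Then $F+\nabla^\perp\phi\in K$ a.e.\ in $U$ if and only if $\phi\in\CC$, and
\begin{equation}\label{e.Lpsi}
\omega_i=L\psi+c\qquad\text{in $U$}\,.
\end{equation}

\begin{corollary}[One time step]\label{c.step}
Assume that $a$ and $H$ from \eqref{e.dictionary} satisfy the hypotheses of this section and that $c$ is Lipschitz. Let $\Theta-c$ be a barrier for $(a,H,\psi)$, and $\Theta+c$ a barrier for $(a,\check H,-\psi)$. If $|\omega_{i-1}|\le\Theta$ in $U$, then $|\omega_i|\le\Theta$ in $U$.
\end{corollary}

\begin{proof}
Let $\phi\in\CC$ agree with $\psi$ on $\partial U$, and extend $\zeta:=\phi-\psi$ by zero. Since $\zeta\in H^1_0(\Om)$, the field $\nabla^\perp\zeta$ is orthogonal to the gradients of all functions in $H^1(\Om)$. Hence $\sigma_i+\nabla^\perp\zeta\in\K(t_i)$. We use this field in \eqref{e.dvi}. By \eqref{e.parts}, which extends to $\zeta\in H^1_0(U)$ by density, we obtain \eqref{e.scalar} with $m=\omega_{i-1}-c\le\Theta-c$. Theorem~\ref{t.invariance} and \eqref{e.Lpsi} give $\omega_i\le\Theta$.

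The function $-\psi$ solves \eqref{e.scalar} with $\check H$ and $-m$ in place of $H$ and $m$. As $-m\le\Theta+c$, we get $-\omega_i\le\Theta$ as well.
\end{proof}

The proof of Theorem~\ref{t.invariance} uses some standard properties of \eqref{e.Q}, compare \cite{Lions}.

\begin{lemma}[Inf-convolution]\label{l.Q}
Let $v$ be a majorant of $\psi\in\CC$ and let $\phi:=Qv$. Then $\phi\in\CC$ and $\psi\le\phi\le v$. Moreover, every $x\in\ol U$ is the final point of a Lipschitz curve $\gamma\colon[0,1]\to\ol U$ of constant, possibly zero, speed such that $\phi(\gamma(0))=v(\gamma(0))$ and
\begin{equation}\label{e.calibrated}
\phi(x)=\phi(\gamma(s))+\int_s^1H(\gamma,\dot\gamma)\di s'\qquad\text{for every $s\in[0,1]$}\,.
\end{equation}
\end{lemma}

The lemma is proved in Appendix~\ref{a.Q}.

\begin{proof}[Proof of Theorem~\ref{t.invariance}]
We drop the gradient constraint and solve an obstacle problem instead. Let $\mathcal O:=\{\phi\in\psi+H^1_0(U):\phi\ge\psi\}$. Since $G\in H^{-1}(U)$, there is a unique $v\in\mathcal O$ with
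\begin{equation}\label{e.obstacle}
\int_U\Big(a\nabla v\cdot\nabla(\phi-v)+G(\phi-v)\Big)\di x\ge0\qquad\text{for every $\phi\in\mathcal O$}\,.
\end{equation}
Nonnegative variations give $Lv\le G$. Solutions of homogeneous obstacle problems with a continuous obstacle are continuous \cite[Chapter~3]{HKM}. By subtracting local classical solutions of $Lv_0=G$, we see that $v$ is continuous in $U$. Setting $v:=\psi$ on $\partial U$, we obtain a majorant of $\psi$.

We claim that $v$ nevertheless satisfies the gradient constraint. Let $\phi:=Qv$. By Lemma~\ref{l.Q} we have $\phi\in\mathcal O\cap\CC$ and $\phi\le v$. As $G$ is a barrier, $L\phi\le G$. Testing this inequality with the nonnegative function $v-\phi\in H^1_0(U)$ yields
\[
\int_U\Big(a\nabla\phi\cdot\nabla(v-\phi)+G(v-\phi)\Big)\di x\ge0\,.
\]
Adding \eqref{e.obstacle}, we find $\int_Ua\nabla(v-\phi)\cdot\nabla(v-\phi)\di x\le0$. Thus $v=\phi\in\CC$, as claimed.

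We may now test \eqref{e.scalar} with $v$ and \eqref{e.obstacle} with $\psi$. The sum of the two inequalities is
\[
\int_Ua\nabla(v-\psi)\cdot\nabla(v-\psi)\di x\le\int_U(m-G)(v-\psi)\di x\le0\,.
\]
Therefore $\psi=v$, and $L\psi\le G$.
\end{proof}

\section{The universal estimate for homogeneous bodies}\label{s.universal}

We first consider a homogeneous, elastically isotropic body which is loaded through its boundary. That is, for some shear modulus $\mu>0$,
\begin{equation}\label{e.homogeneous}
A=\mu^{-1}I\,,\qquad K(x)\equiv K\,,\qquad f=0\,,\qquad\curl E=0\,.
\end{equation}
The {\it largest radius of curvature} of $K$ is
\[
R(K):=\inf\big\{R>0:\ \xi\mapsto R|\xi|-h(\xi)\ \text{ is convex}\big\}\,,
\]
and $K$ is {\it strongly convex} if $R(K)<\infty$. In this case the infimum is attained. For a disc, $R(K)$ is its radius. Strongly convex sets may have corners, as intersections of discs show.

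We call $y\in\Gamma_N$ a {\it convex free point} if, for some $r>0$, the set $\Om\cap B_r(y)$ is convex and $g(t)=0$ on $\Gamma_N\cap B_r(y)$ for all $t$. Let $Z$ be the closed set of all other points of $\partial\Om$, and set $d_Z:=\dist(\cdot,Z)$, with $d_\emptyset:=\infty$. Note that $d_Z\ge\dist(\cdot,\partial\Om)$.

\begin{theorem}[Universal estimate]\label{t.universal}
Assume \eqref{e.homogeneous} and $R:=R(K)<\infty$, and let $M_0\ge0$. If the inequality
\begin{equation}\label{e.universal}
|\curl\sigma(t)|\le\max\Big\{M_0,\frac{R}{d_Z}\Big\}\qquad\text{a.e.\ in $\Om$}
\end{equation}
holds for $t=0$, then it holds for every $t\in[0,T]$. The same is true for all time-discrete stress evolutions.
\end{theorem}

The choice $\sigma_0=0$, $M_0=0$ gives \eqref{e.main}. At distance $r$ from the tip of a sharp notch with straight free faces, and for $r$ small, the von Mises bound is $k/r$. This is the value taken by the centered fan of Hult and McClintock \cite{HM}.

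\begin{corollary}[Universal modulus of continuity]\label{c.loglip}
Under the assumptions of Theorem~\ref{t.universal}, let $B_{2r}(x_0)\subset\Om$. Then, with an absolute constant $C$,
\[
|\sigma(t,x)-\sigma(t,y)|\le C(R+M_0r)\,\frac{|x-y|}{r}\log\frac{4r}{|x-y|}
\]
for all $t\in[0,T]$ and all distinct $x,y\in B_r(x_0)$. In particular, $\sigma$ is continuous on $[0,T]\times\Om$, and the elastic region $\{\sigma\in\operatorname{int}K\}$ is relatively open there.
\end{corollary}

\begin{proof}
In $B_{3r/2}(x_0)$ we have $\sigma(t)=\nabla^\perp\psi$ with $|\nabla\psi|\le\operatorname{diam}K\le2R$ and $|\Delta\psi|\le M_0+2R/r$. The inequality follows from the classical log-Lipschitz bound on the gradient of the logarithmic potential of a bounded density, together with interior estimates for harmonic functions. Joint continuity follows from $\sigma\in C([0,T];L^2)$ and the Arzel\`a--Ascoli theorem.
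\end{proof}

\begin{remark}
Under these assumptions the logarithm cannot be dropped. Let $0\in\Om$, and let $\psi_0$ be a small multiple of $x_1x_2\log|x|$, smoothly cut off away from the origin. Its Laplacian is bounded, its Hessian is not, and $\nabla^\perp\psi_0$ is a stationary evolution for zero loads. We do not know whether evolutions starting from $\sigma_0=0$ are always locally Lipschitz in space.
\end{remark}

The next result shows that strong convexity is necessary in Theorem~\ref{t.universal} and that the constant is the best possible, even for smooth and proportional loadings.

\begin{proposition}[Optimality]\label{p.sharp}
Let $\Om=B_1$, $\Gamma_D=\partial\Om$, $A=I$, $f=0$, $\sigma_0=0$, and let $K$ be any compact convex neighborhood of the origin. Suppose that
\[
|\curl\sigma(t,x)|\le\frac{C_*}{1-|x|}
\]
for all $t>0$ and all loadings $E(t)=t\nabla w$ with $w\in C^\infty(\ol\Om)$. Then $C_*\ge R(K)$.
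\end{proposition}

\begin{proof}
Fix a unit vector $\nu$ and $\varepsilon>0$. Let $w$ be a smooth branch on $\ol\Om$ of the polar angle around $y:=-(1+\varepsilon)\nu$, so that $\nabla w=(x-y)^\perp/|x-y|^2$. With $H(\xi):=h(\xi^\perp)$, consider the fan $\tau(x):=\nabla^\perp H(x-y)$. It is divergence free and takes values in $K$, hence it is admissible. By Euler's identity, $\tau\cdot\nabla w=h(\nabla w)$ a.e. Testing \eqref{e.vi} with $\tau$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\sigma-\tau\|_{L^2}^2+\int_\Om\big(h(\nabla w)-\sigma\cdot\nabla w\big)\di x\le0\,.
\]
The integrand is nonnegative, so it tends to zero a.e.\ along some sequence $t_j\to\infty$. Wherever $H$ is differentiable at $x-y$, the vector $\tau(x)$ is the only maximizer of $\xi\mapsto\xi\cdot\nabla w(x)$ on $K$. Thus $\sigma(t_j)\to\tau$ a.e.\ and boundedly, and $\curl\tau\le C_*/(1-|x|)$. Letting $\varepsilon\to0$, we obtain
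\[
\Delta H(\xi)\le\frac{C_*}{1-|\xi-\nu|}\qquad\text{in $B_1(\nu)$}\,.
\]
In polar coordinates, $H=r\chi(\vartheta)$ and $\Delta H=(\chi+\chi'')/r$. Hence, for each $C'>C_*$, we have $\chi+\chi''\le C'$ as distributions near the angle of $\nu$. Since $\nu$ and $C'$ are arbitrary, $\chi+\chi''\le C_*$ on the circle. This says that $C_*|\xi|-H(\xi)$ is convex.
\end{proof}

In view of Corollary~\ref{c.step}, proving Theorem~\ref{t.universal} amounts to finding a barrier.

\begin{lemma}[Barrier for constant coefficients]\label{l.constant}
In the setting of Section~\ref{s.invariance}, let $a=I$, let $H$ be independent of $x$, and let $R|\xi|-H(\xi)$ be convex. Assume that $\psi\in\CC$ is locally constant on $\partial U\cap B$. Then $G:=\max\{M_0,R/d_B\}$ is a barrier for $(I,H,\psi)$.
\end{lemma}

\begin{proof}
We have $G=R/d$, where $d:=\min\{d_B,R/M_0\}$ is $1$-Lipschitz and vanishes on $\partial B$. By Jensen's inequality, $S(y,x)=H(x-y)$. Let $v$ be a majorant of $\psi$ with $\Delta v\le G$, let $\varphi$ touch $Qv$ from below at $x\in U$, and let $y$ attain the minimum in \eqref{e.Q}. We have to show that $\Delta\varphi(x)\le G(x)$. If $y=x$, then $\varphi$ also touches $v$ from below, and we are done. So let $r:=|x-y|>0$.

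Suppose first that $y\in\partial U\cap B$. The function
\[
\lambda(x'):=\max\{\lambda\ge0:\ x'-\lambda(x-y)\in\ol U\}
\]
is concave, hence continuous, in $U$, and $\lambda(x)=1$. For $x'$ near $x$, the point $x'-\lambda(x')(x-y)$ lies on $\partial U$ near $y$, where $v=\psi=\psi(y)$. Thus $\varphi(x')\le\psi(y)+\lambda(x')H(x-y)$, with equality at $x$. The right-hand side is concave, so that $\Delta\varphi(x)\le0$.

Suppose now that $y\in U\cup\partial B$. The convex, positively homogeneous function $R|\xi|-H(\xi)$ has a supporting linear function at $x-y$. Hence there is $e\in\R^2$ with
\[
H(\xi)\le\widetilde H(\xi):=R|\xi|+e\cdot\xi\quad\text{for all $\xi$}\,,\qquad H(x-y)=\widetilde H(x-y)\,.
\]
Note that $\Delta\widetilde H(x-y)=R/r$. Set $\theta:=d(y)/(d(y)+r)$, which vanishes exactly when $y\in\partial B$. For small $z\in\R^2$,
\[
\varphi(x+z)-\widetilde H\big(x-y+(1-\theta)z\big)\le v(y+\theta z)\,,
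\]
with equality at $z=0$. If $\theta=0$, this gives $\Delta\varphi(x)\le R/r$. If $\theta>0$, it provides a test function touching $v$ from below at $y$, and therefore
\[
\Delta\varphi(x)\le\theta^2\frac{R}{d(y)}+(1-\theta)^2\frac Rr=\frac{R}{d(y)+r}\,.
\]
In both cases we conclude by $d(x)\le d(y)+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.universal}]
Replacing $E$ by $\mu E$, we may assume that $A=I$. Then $\omega_i=\curl\sigma_i$. Let $B=B_\rho(x_0)$ with $x_0\in\Om$ and $\rho<d_Z(x_0)$, and let $U$ be the component of $B\cap\Om$ containing $x_0$. As $\ol B\cap Z=\emptyset$, every point of $\ol U$ is the center of a disc which meets $U$ in a convex set. By the Tietze--Nakajima theorem \cite{Valentine}, a closed, connected, locally convex subset of $\R^2$ is convex. Hence $\ol U$ is convex, and so is $U$, which coincides with its interior.

Each $\sigma_i$ is bounded and divergence free, so \eqref{e.stream} holds with $F=0$. Near a point of $\partial U\cap B$, the extension of $\sigma_i$ by zero outside $\Om$ is still divergence free, by \eqref{e.weakeq}. Thus $\psi$ is locally constant on $\partial U\cap B$. In \eqref{e.dictionary} we have $a=I$, $H(\xi)=h(\xi^\perp)$, and $c=0$. Lemma~\ref{l.constant} shows that $\Theta:=\max\{M_0,R/d_B\}$ is a barrier for both $(I,H,\psi)$ and $(I,\check H,-\psi)$.

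Since $d_B\le d_Z$ in $B$, we have $|\omega_0|\le\Theta$ in $U$. By Corollary~\ref{c.step} and induction, $|\omega_i|\le\Theta$ in $U$ for all $i$. By Proposition~\ref{p.moreau}, the bound passes to $\curl\sigma(t)$ for every $t$.

Finally, we let $x_0$ and $\rho$ range over countable dense sets. Every $x\in\Om$ belongs to $U$ once $x_0$ is close to $x$ and $\rho$ is close to $d_Z(x)$, and $d_B(x)\to d_Z(x)$ in this limit. This proves \eqref{e.universal}.
\end{proof}

\section{Regularity for general data}\label{s.general}

We now drop \eqref{e.homogeneous}. The regularity result is proved in Subsection~\ref{ss.regularity} and applied to cyclic loading in Subsection~\ref{ss.cyclic}.

\subsection{Interior and boundary regularity}\label{ss.regularity}
Smoothness of the data is needed only near the point of interest. In particular, the result applies inside each smooth phase of a composite.

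\begin{definition}[Regular point]\label{d.regular}
A point $x_0\in\Om\cup\Gamma_N$ is \emph{regular} if it is the center of a disc $W$ disjoint from $\Gamma_D$ such that, with $\Om':=\Om\cap W$,
\begin{itemize}
\item[(i)] $\partial\Om\cap W$ is empty or of class $C^3$;
\item[(ii)] $A\in C^2(\ol{\Om'})$ and $h\in C^2(\ol{\Om'}\times\mathbb S^1)$;
\item[(iii)] $f(t)$, $g(t)$, and $\curl E(t)$ are bounded, uniformly in $t$, in $C^2(\ol{\Om'})$, $C^2(\partial\Om\cap W)$, and $W^{1,\infty}(\Om')$, respectively;
\item[(iv)] $\curl(A\sigma_0)\in L^\infty(\Om')$.
\end{itemize}
\end{definition}

Condition (ii) includes the von Mises criterion with a variable yield stress of class $C^2$, as well as Hill's anisotropic criterion.

\begin{theorem}[Regularity of the stress]\label{t.general}
Every regular point is the center of a disc $W'$ such that, for all $q<\infty$,
\begin{equation}\label{e.general}
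\sup_{t\in[0,T]}\Big(\|\omega(t)\|_{L^\infty(\Om\cap W')}+\|\sigma(t)\|_{W^{1,q}(\Om\cap W')}\Big)\le C_q\,.
\end{equation}
Moreover, $\sigma\in C([0,T];C^{0,\lambda}(\ol{\Om\cap W'}))$ for every $\lambda\in(0,1)$. The disc $W'$ and the constants $C_q$ depend only on $\alpha$, $\beta$, $\delta$, and on the geometry and the norms in Definition~\ref{d.regular}. They depend neither on $T$ nor on the time derivatives of the loads.
\end{theorem}

A covering argument gives a global statement.

\begin{corollary}[Traction problems and torsion]
If $\Gamma_D=\emptyset$ and all points of $\ol\Om$ are regular, then $\sigma\in L^\infty(0,T;W^{1,q}(\Om;\R^2))$ for all $q<\infty$, and $\sigma$ is continuous on $[0,T]\times\ol\Om$. This applies to heterogeneous, anisotropic bars with multiply connected cross section, under any absolutely continuous history of twist.
\end{corollary}

Two lemmas prepare the proof of Theorem~\ref{t.general}. The first one replaces Lemma~\ref{l.constant}. The optimal curves are no longer straight, and the errors this causes are absorbed by taking a large multiple of $1/d_B$.

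\begin{lemma}[Barrier for variable coefficients]\label{l.variable}
In the setting of Section~\ref{s.invariance}, let $B=B_\rho$ with $\rho\le1$, and let $U=B_\rho$ or $U=B_\rho^+$. Let $\psi\in\CC$, with $\psi=0$ on $\{x_2=0\}$ in the second case. Assume that
\[
\|a\|_{C^2(\ol U)}+\|H\|_{C^2(\ol U\times\mathbb S^1)}+\|c\|_{W^{1,\infty}(U)}\le\kappa^{-1}\,.
\]
Then there is $M_*=M_*(\kappa)$ such that $M/d_B-c$ is a barrier for $(a,H,\psi)$ whenever $M\ge M_*$.
\end{lemma}

\begin{proof}
The letter $C$ denotes constants depending only on $\kappa$. Let $v$ be a majorant of $\psi$ with $Lv+c\le M/d_B$, and let $\varphi$ touch $\phi:=Qv$ from below at $x\in U$. Set $d:=d_B(x)\le1$. We have to prove that
\begin{equation}\label{e.goal}
L\varphi(x)+c(x)\le M/d\,.
\end{equation}
Since $\phi\in\CC$ is $\kappa^{-1}$-Lipschitz, $|\nabla\varphi(x)|\le\kappa^{-1}$.

We follow the curve of Lemma~\ref{l.Q} backwards from $x$. We stop as soon as we reach $\partial U$, or have covered the length $d/4$, or arrive at its initial point. Let $y$ be the stopping point and $\ell\le d/4$ the length covered. From now on, $\gamma\colon[0,1]\to\ol U$ denotes the arc from $y$ to $x$, with $|\dot\gamma|=\ell$. By \eqref{e.calibrated},
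\begin{equation}\label{e.arc}
\phi(x)=\phi(y)+\int_0^1H(\gamma,\dot\gamma)\di s\,.
\end{equation}
If $\ell=0$, then $\phi(x)=v(x)$. Hence $\varphi$ touches $v$ from below and \eqref{e.goal} holds. For $\ell>0$ we distinguish three cases.

\smallskip
{\it Case 1: $y\in\partial U$.} The arc stays at distance at least $3d/4$ from $\partial B$, so $U=B_\rho^+$ and $y_2=0$. On the flat side we have $\phi=\psi=0$. By \eqref{e.arc} and the Lipschitz bound, $\kappa\ell\le\phi(x)\le x_2/\kappa$. For small $z\in\R^2$ consider
\[
\gamma_z:=\gamma+z+\frac{z_2}{x_2}(\gamma-x)\,.
\]
Its second component is that of $\gamma$ multiplied by $1+z_2/x_2$. Thus $\gamma_z$ runs in $\ol U$ from the flat side to $x+z$, and
\[
\varphi(x+z)\le\phi(x+z)\le\Psi(z):=\Big(1+\frac{z_2}{x_2}\Big)\int_0^1H(\gamma_z,\dot\gamma)\di s\,,
\]
with equality at $z=0$. The maps $z\mapsto\gamma_z(s)$ are affine with slope at most $1+\ell/x_2\le C$. The derivatives of $H(\cdot,\dot\gamma)$ up to order two are bounded by $C\ell$. Hence $|D^2\Psi(0)|\le C\ell(1+1/x_2)\le C$. It follows that $L\varphi(x)+c(x)\le C$, which gives \eqref{e.goal} for $M\ge C$.

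\smallskip
In the remaining cases $\gamma$ is contained in $U$. Given a matrix $\Lambda$ with $|\Lambda|\le C$, we set
\[
\gamma_z(s):=\gamma(s)+(1-s)\Lambda z+sz\,,\qquad\Psi(z):=\int_0^1H(\gamma_z,\dot\gamma_z)\di s\,.
\]
For small $z$, the curve $\gamma_z$ runs in $U$ from $y+\Lambda z$ to $x+z$. Therefore
\begin{equation}\label{e.touch}
\varphi(x+z)-\Psi(z)\le\phi(y+\Lambda z)\,,\qquad\text{with equality at $z=0$}\,.
\end{equation}
As $\dot\gamma_z=\dot\gamma+(I-\Lambda)z$ stays away from zero, $\Psi$ is of class $C^2$ near the origin. By homogeneity, for $|\xi|=\ell$ we have
\[
|H_x|+|H_{xx}|\le C\ell\,,\qquad|H_\xi|+|H_{x\xi}|\le C\,,\qquad|H_{\xi\xi}|\le C/\ell\,.
\]
Differentiating under the integral sign, we obtain
\begin{equation}\label{e.Psi}
|\nabla\Psi(0)|+|D^2\Psi(0)|\le C\Big(\ell+|I-\Lambda|+\frac{|I-\Lambda|^2}{\ell}\Big)\,.
\end{equation}

\smallskip
{\it Case 2: $y\in U$ and $\ell=d/4$.} We take $\Lambda=0$. By \eqref{e.touch} and \eqref{e.Psi}, $D^2\varphi(x)\le D^2\Psi(0)\le(C/d)I$. Thus $L\varphi(x)+c(x)\le C/d$, which gives \eqref{e.goal} for $M\ge C$.

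\smallskip
{\it Case 3: $y\in U$ and $\ell<d/4$.} Now $y$ is the initial point of the whole curve, so that $\phi(y)=v(y)$. We take
\[
\theta:=1-\frac\ell d\,,\qquad\Lambda:=\theta\,a(y)^{1/2}a(x)^{-1/2}\,.
\]
Then $\Lambda a(x)\Lambda^{\top}=\theta^2a(y)$ and $|\Lambda|+|\Lambda^{-1}|\le C$. Since $a^{1/2}$ is Lipschitz and $|x-y|\le\ell$, we also have $|I-\Lambda|\le C\ell/d$. The right-hand side of \eqref{e.Psi} is therefore at most $C\ell/d^2$.

By \eqref{e.touch} and $\phi\le v$, the function $\tilde\varphi$ defined by $\tilde\varphi(y+\Lambda z):=\varphi(x+z)-\Psi(z)$ touches $v$ from below at $y$. As $d_B(y)\ge d-\ell=\theta d$, this implies
\begin{equation}\label{e.aty}
L\tilde\varphi(y)+c(y)\le\frac{M}{\theta d}\,.
\end{equation}
The chain rule gives
\[
\Lambda^{\top}\nabla\tilde\varphi(y)=\nabla\varphi(x)-\nabla\Psi(0)\,,\qquad\Lambda^{\top}D^2\tilde\varphi(y)\Lambda=D^2\varphi(x)-D^2\Psi(0)\,.
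\]
The first identity yields $|\nabla\tilde\varphi(y)-\nabla\varphi(x)|\le C\ell/d^2$. Contracting the second one with $a(x)$, we get
\begin{align*}
L\varphi(x)+c(x)={}&\theta^2\big(L\tilde\varphi(y)+c(y)\big)+a(x):D^2\Psi(0)\\
&+\big(b(x)\cdot\nabla\varphi(x)-\theta^2b(y)\cdot\nabla\tilde\varphi(y)\big)+\big(c(x)-\theta^2c(y)\big)\,.
\end{align*}
The last three terms are bounded by $C\ell/d^2$, because $b$ and $c$ are Lipschitz and $1-\theta^2\le2\ell/d$. With \eqref{e.aty} we conclude that
\[
L\varphi(x)+c(x)\le\frac{\theta M}{d}+\frac{C\ell}{d^2}=\frac Md-(M-C)\frac{\ell}{d^2}\,,
\]
which is \eqref{e.goal} for $M\ge C$.
\end{proof}

The second lemma provides the field $F$ in \eqref{e.stream}. No smoothness of the safe-load field $\varrho$ is needed.

\begin{lemma}[A smooth local safe load]\label{l.F}
Let the origin be a regular point. If $0\in\Gamma_N$, assume that $\Om$ coincides with $\{x_2>0\}$ near $0$. Set $U:=\Om\cap B_\rho$. For $\rho$ small enough, independently of $t$, there are fields $F(t)$, bounded in $C^2(\ol U)$ uniformly in $t$, such that $-\dv F=f$ in $U$, $F\cdot n=g$ on $\partial\Om\cap B_\rho$, and
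\[
h(x,\xi)-F(t,x)\cdot\xi\ge\tfrac\delta2|\xi|\qquad\text{for all $x\in\ol U$ and $\xi\in\R^2$}\,.
\]
\end{lemma}

\begin{proof}
Fix $t$ and $0\le\chi\in C_c^\infty(-1,1)$ with unit integral. Let $\bar\varrho$ be a limit point, as $r\to0$, of the averages of $\varrho(t)$ against the probability densities $r^{-3}\chi(x_1/r)\mathbf 1_{\{0<x_2<r^2\}}$. By \eqref{e.safe} and the continuity of $h$,
\begin{equation}\label{e.barrho}
\bar\varrho\cdot\xi+\delta|\xi|\le h(0,\xi)\qquad\text{for every $\xi$}\,.
\end{equation}
If $0\in\Gamma_N$, we write \eqref{e.weakeq} for $\varrho(t)$ with $\eta=r^{-1}\chi(x_1/r)(1-x_2/r^2)^+$, extended by zero away from the origin. The terms containing $\partial_1\eta$ and $f$ are $O(r)$, and in the limit we find $-\bar\varrho_2=g(t,0)$. We define
\[
F(t,x):=\bar\varrho-\Big(0,\ g(t,x_1)-g(t,0)+\int_0^{x_2}f(t,x_1,s)\di s\Big)\,,
\]
where the terms with $g$ are omitted if $0\in\Om$. The equations and the $C^2$ bound are immediate. The inequality follows from \eqref{e.barrho} for small $\rho$, since $F(t,0)=\bar\varrho$.
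\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}]
Let the regular point be the origin. If it lies on $\Gamma_N$, we first flatten the boundary. After a rotation, $\Om$ coincides near $0$ with $\{x_2>\upsilon(x_1)\}$, where $\upsilon\in C^3_c(\R)$ and $\upsilon(0)=0$. The map $\Phi(y):=(y_1,y_2+\upsilon(y_1))$ is a diffeomorphism of $\R^2$, and $J:=D\Phi$ has unit determinant. We replace the fields $\sigma$, $\varrho$, $K$, $A$, $E$, and $f$ by
\[
J^{-1}(\sigma\circ\Phi)\,,\quad J^{-1}(\varrho\circ\Phi)\,,\quad J^{-1}(K\circ\Phi)\,,\quad J^\top(A\circ\Phi)J\,,\quad J^\top(E\circ\Phi)\,,\quad f\circ\Phi\,,
\]
and $g$ by $g\circ\Phi$ times the tangential Jacobian. Relations \eqref{e.weakeq}, \eqref{e.vi}, and \eqref{e.dvi} keep their form, while $\omega$ and $\curl E$ are composed with $\Phi$. As $J\in C^2$, all assumptions are preserved, with controlled constants. We may thus assume that we are in the situation of Lemma~\ref{l.F}, with $\rho\le1$ and $U=B_\rho$ or $U=B_\rho^+$. Let $B:=B_\rho$.

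The field $\sigma_i-F(t_i)$ is bounded and divergence free in $U$, and its normal trace vanishes on the flat side, if there is one. Hence \eqref{e.stream} holds with $F=F(t_i)$ and with $\psi=0$ on the flat side. By Definition~\ref{d.regular} and Lemma~\ref{l.F}, both $(a,H,c)$ and $(a,\check H,-c)$ satisfy \eqref{e.kappa} and the assumptions of Lemma~\ref{l.variable}, with $\kappa$ independent of $i$ and $N$. Let
\[
M:=\max\big\{M_*(\kappa),\|\omega_0\|_{L^\infty(U)}\big\}\,,\qquad\Theta:=M/d_B\,.
\]
Then $|\omega_0|\le\Theta$, since $d_B\le1$. Corollary~\ref{c.step} gives $|\omega_i|\le\Theta$ in $U$ for all $i$. By Proposition~\ref{p.moreau}, we obtain $|\omega(t)|\le\Theta$ in $U$ for every $t$.

Finally, we write $\sigma(t)=F(t)+\nabla^\perp\psi(t)$ in the same way, with $\psi(t,0)=0$. The functions $\psi(t)$ are uniformly Lipschitz and vanish on the flat side, and
\[
L\psi(t)=\omega(t)-\curl\big(AF(t)-E(t)\big)
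\]
is uniformly bounded in $U\cap B_{\rho/2}$. Interior and boundary $W^{2,q}$ theory \cite[Chapters~8 and~9]{GT} bounds $\psi(t)$ in $W^{2,q}(U\cap B_{\rho/4})$. This proves \eqref{e.general}. Continuity in time with values in $C^{0,\lambda}$ follows from $\sigma\in C([0,T];L^2)$ and the compact embedding of $W^{1,q}$ into $C^{0,\lambda}$ for large $q$.
\end{proof}

\subsection{Cyclic loading}\label{ss.cyclic}
Under periodic forcing, abstract results give weak convergence of bounded trajectories to a periodic one \cite{BH}. Strong convergence calls for compactness, and this is what our time-independent bounds provide. Once compactness is available, the argument is classical, compare \cite{Krejci}.

\begin{theorem}[Stabilization under cyclic loading]\label{t.cyclic}
Let $\sigma$ be a stress evolution on $[0,\infty)$, where $f$, $g$, and $\varrho$ are independent of time and $E$ is $P$-periodic. Suppose either that the assumptions of Theorem~\ref{t.universal} hold, or that almost every point of $\Om$ is regular. Then there is a $P$-periodic stress evolution $\sigma_*$ such that
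\[
\sigma(t)-\sigma_*(t)\to0\quad\text{strongly in $L^2(\Om;\R^2)$ as $t\to\infty$}\,.
\]
The convergence is locally uniform in $\Om$ in the first case, and on the set of regular points in the second.
\end{theorem}

\begin{proof}
By Corollary~\ref{c.loglip} or Theorem~\ref{t.general}, the bounded family $\{\sigma(t)\}_{t\ge0}$ is locally equicontinuous on an open set of full measure. Hence it is precompact in $L^2$. The set $\K$ does not depend on time, and by \eqref{e.vi} the $\|\cdot\|_A$-distance between two evolutions with the same loads is nonincreasing.

Choose integers $n_j\to\infty$ such that $\sigma(n_jP)$ converges, and let $\sigma_*$ be the evolution starting from the limit. Then $\sigma(\cdot+n_jP)\to\sigma_*$ uniformly in time. Since $\|\sigma(t+P)-\sigma(t)\|_A$ is monotone, the evolutions $\sigma^1:=\sigma_*$ and $\sigma^2:=\sigma_*(\cdot+P)$ stay at constant distance.

Set $\pi^l:=\dot E-A\dot\sigma^l$. By \eqref{e.vi}, for a.e.\ $t$ both $\int_\Om\pi^1\cdot(\sigma^1-\sigma^2)\di x$ and $\int_\Om\pi^2\cdot(\sigma^2-\sigma^1)\di x$ are nonnegative. Their sum is $-\frac12\frac{\mathrm d}{\mathrm dt}\|\sigma^1-\sigma^2\|_A^2=0$, so both vanish. Thus $\sigma^1(t)$ and $\sigma^2(t)$ both maximize $\tau\mapsto\int_\Om\pi^l(t)\cdot\tau\di x$ on $\K$, for $l=1,2$. Differentiating $s\mapsto\int_\Om\pi^l(t)\cdot\sigma^{l'}(s)\di x$ at its maximum point $s=t$ gives $\int_\Om\pi^l\cdot\dot\sigma^{l'}\di x=0$ for all $l,l'$. Hence
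\[
\|\dot\sigma^1-\dot\sigma^2\|_A^2=-\int_\Om(\pi^1-\pi^2)\cdot(\dot\sigma^1-\dot\sigma^2)\di x=0\,.
\]
So $\sigma_*(t+P)-\sigma_*(t)$ is independent of $t$. It must vanish, because $\sigma_*$ is bounded.

Finally, $\|\sigma(t)-\sigma_*(t)\|_A$ is nonincreasing and tends to zero along $t=n_jP$. Local uniform convergence follows from equicontinuity.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{l.Q}}\label{a.Q}

The function $S$ satisfies the triangle inequality. Since $U$ is convex, \eqref{e.kappa} gives $\kappa|x-y|\le S(y,x)\le\kappa^{-1}|x-y|$. In particular $S$ is continuous, and the minimum in \eqref{e.Q} is attained. The infimum defining $S$ is attained as well. Indeed, a minimizing sequence of curves with constant speed is equi-Lipschitz, and the integral is lower semicontinuous by the convexity of $H(x,\cdot)$. By homogeneity, the minimizer can again be parametrized with constant speed.

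We next check that
\begin{equation}\label{e.char}
\phi\in\CC\quad\Longleftrightarrow\quad\phi(x)-\phi(y)\le S(y,x)\ \text{ for all $x,y\in\ol U$}\,.
\end{equation}
If the right-hand side holds, then $\phi$ is Lipschitz, and short segments give $\nabla\phi(x)\cdot\xi\le H(x,\xi)$ at each point of differentiability. Conversely, let $\phi\in\CC$. By the continuity of $H$, its mollifications satisfy $\nabla\phi_\varepsilon(x)\cdot\xi\le H(x,\xi)+o(1)|\xi|$, locally uniformly in $U$. Hence $\phi(\gamma(1))-\phi(\gamma(0))\le\int_0^1H(\gamma,\dot\gamma)\di s$ for every Lipschitz curve in $U$. Curves in $\ol U$ are reached by contracting them towards a point of $U$ and passing to the limit.

Now let $\phi=Qv$. The triangle inequality and \eqref{e.char} give $\phi\in\CC$. The choice $y=x$ in \eqref{e.Q} gives $\phi\le v$. Moreover, $v(y)+S(y,x)\ge\psi(y)+S(y,x)\ge\psi(x)$ for every $y$, so that $\phi\ge\psi$.

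Finally, let $y$ be optimal in \eqref{e.Q}, and let $\gamma$ be a constant-speed minimizer for $S(y,x)$. For every $s\in[0,1]$,
\[
\phi(x)=v(y)+\int_0^1H(\gamma,\dot\gamma)\di s'\ge\phi(\gamma(s))+\int_s^1H(\gamma,\dot\gamma)\di s'\ge\phi(x)\,,
\]
by \eqref{e.Q} and \eqref{e.char}. Equality holds throughout. This proves \eqref{e.calibrated} and, for $s=0$, that $\phi(y)=v(y)$. \qed

\end{document}
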